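\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\hf}{\tfrac12}
\newcommand{\N}{\mathbb N_0}
\newcommand{\dd}{\mathfrak d}

\begin{document}
\title[Stability of determinants on even spheres]{The exact stability operator of the Dirac determinant on even spheres, and Branson's conjecture near the round metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
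\subjclass[2020]{58J52, 53C18, 33C45}

\begin{abstract}
We compute the Hessian of $\log\det D^2$, where $D$ is the Dirac operator, at the round spheres of every even dimension $n\ge4$. In conformal directions we do the same for the conformal Laplacian, and find no exceptional directions. This proves Branson's conjecture for both operators in a neighborhood of the round metric.

Under general volume preserving variations the answer depends on the radius. We find explicit radii $R_2<R_3<\cdots\to\infty$ at which the Morse index jumps. Spheres of radius less than $R_2$ are local extremals. Since $R_2<1$, the unit sphere is a saddle point in all these dimensions.
\end{abstract}
\maketitle

\section{Introduction}
Let $L_g$ be the conformal Laplacian and $D_g$ the Dirac operator of a metric $g$ on $S^n$. Their determinants are defined by $\log\det P=-\zeta_P'(0)$, with $P=L_g$ or $D_g^2$. Throughout, $n=2k\ge4$ and $g_0$ is the round metric of radius one. Put
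\[
\E_L(g)=(-1)^k\log\det L_g,\qquad \E_D(g)=(-1)^{k+1}\log\det D_g^2 .
\]

\begin{conjecture}[Branson \cite{Br1}]\label{conj}
Among metrics conformal to $g_0$ and of the same volume, $\E_L$ and $\E_D$ are minimized exactly at the pullbacks of $g_0$ by conformal diffeomorphisms.
\end{conjecture}

The two-dimensional analogue goes back to Onofri \cite{On}. The conjecture was proved for $n=4$ by Branson, Chang and Yang \cite{BCY}, and for $n=6$ by Branson \cite{Br1,Br2}. These proofs use explicit Polyakov formulas, and the cases $n\ge8$ are open \cite{Br3,Or}. Morpurgo \cite{Mo2} proved related sharp inequalities for zeta functions away from $s=0$. Juhl \cite[\S13]{Ju} discusses second conformal variations and poses a related local conjecture.

A second approach, due to Okikiolu \cite{Ok1,Ok2}, allows all variations of the metric and studies the Hessian, or stability operator, as a pseudodifferential operator. M\o ller \cite{M} extended it to $D^2$. His main theorem says that at a volume-constrained stationary metric with stable kernel, $(-1)^{\lfloor n/2\rfloor}\det D^2$ has a local maximum, apart from gauge directions and an unspecified finite-dimensional space $V$. On odd spheres M\o ller and \O rsted \cite{MO} showed that $V=0$. Their argument needs a conformally invariant functional, so it does not apply to the determinant in even dimensions.

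Here we determine the exceptional directions on all even spheres of dimension at least four. The table refers to $\E_D$ at fixed volume.

\begin{center}\small
\begin{tabular}{lll}
\toprule
Variations & Previously & This paper\\
\midrule
conformal, $n=4,6$ & global minimum & \\
conformal, $n\ge8$ & finite Morse index & local minimum\\
general, $n\ge4$ & finite Morse index & exact index, for every radius\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Statement of the results and outline of the proofs}
Let $\nu=(n-1)/2$. We write $(x)_j$ for the rising factorial, $\psi=\Gamma'/\Gamma$, and $\gamma$ for Euler's constant. The letter $c$ denotes positive constants depending only on $n$. For a conformal diffeomorphism $\varphi$, define $\omega_\varphi$ by $e^{2\omega_\varphi}g_0=\varphi^*(e^{2\omega}g_0)$.

\begin{maintheorem}\label{thm1}
Let $n=2k\ge4$, and let $\E$ be $\E_L$ or $\E_D$. There are $\delta,c>0$ with the following property. If $\omega\in C^\infty(S^n)$ satisfies $\|\omega\|_{H^k}+\|\omega\|_\infty<\delta$ and $\vol(e^{2\omega}g_0)=\vol(g_0)$, then for some conformal diffeomorphism $\varphi$,
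\[
\E(e^{2\omega}g_0)-\E(g_0)\ge c\,\|\omega_\varphi\|_{H^k}^2 .
\]
In particular Conjecture \ref{conj}, with its equality case, holds near $g_0$.
\end{maintheorem}

The transverse traceless symmetric 2-tensors on $S^n$ decompose into irreducible $\mathrm{SO}(n+1)$-modules $\TT_l$, $l\ge2$, of highest weight $(l,2,0,\dots)$; see \cite{RO,MO}. For $l\ge2$ set
\begin{equation}\label{rho}
\begin{split}
\rho_l={}&\gamma+\psi(\nu+1)-\frac1{\nu(\nu+1)}-\psi\Big(k+\frac l2\Big)-\psi\Big(\frac{l+1}2\Big)\\
&+2\sum_{j=1}^{k-1}b_j\,\frac{\binom\nu j-\frac1\nu\binom\nu{j-1}}{(\frac{l+1}2)_j\,(k-j+\frac l2)_j},
\end{split}
\end{equation}
where
\[
b_j=2\int_0^\infty\frac{\tau\prod_{i=1}^{j-1}(i^2+\tau^2)}{e^{2\pi\tau}-1}\,d\tau .
\]
Define $R_l=e^{-\rho_l/2}$.

\begin{maintheorem}\label{thm2}
Let $n=2k\ge4$ and $R>0$. If $h\in\TT_l$ and $|h|^2$ has mean value one, then
\begin{equation}\label{TTformula}
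\frac{d^2}{d\varepsilon^2}\Big|_{0}\E_D\big(R^2g_0e^{\varepsilon h}\big)=c\,\frac{\Gamma(l+n)}{\Gamma(l)}\,\log\frac{R_l}R .
\end{equation}
The radii $R_l$ increase strictly to infinity, and $R_2<1<R_4$. Under volume preserving variations of the sphere of radius $R$ the following hold.
\begin{itemize}
\item[(1)] The Morse index of $\E_D$ is $\sum_{l:\,R_l<R}\dim\TT_l$.
\item[(2)] If $R<R_2$, the Hessian is positive definite modulo Lie derivatives of the metric. So $\E_D$ has a strict local minimum along every smooth volume preserving curve whose initial tangent is not a Lie derivative.
\item[(3)] If $R>R_2$, the sphere is a saddle point. This includes the unit sphere, whose unstable space is $\TT_2$ or $\TT_2\oplus\TT_3$.
\end{itemize}
\end{maintheorem}

\begin{remarks}
(1) The even-dimensional analogue of the result $V=0$ of \cite{MO} is therefore false for the unit sphere. The dimension of $V$ in \cite{M} cannot be bounded in terms of the manifold. For $n=4$ one finds $R_2\approx0.951$, and the unit sphere has index $35$.

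(2) We neither prove nor disprove the global Conjecture \ref{conj} for $n\ge8$. For the conformal Laplacian we treat only conformal variations.

(3) The factor $\Gamma(l+n)/\Gamma(l)$ is the universal Hessian of \cite{MO}. Away from the diagonal, the kernel of the Hessian is the stress tensor two-point function known in physics; see e.g.\ \cite{OS,PB}. That kernel does not determine the local terms, and these decide the signs.
\end{remarks}

We start from second order eigenvalue perturbation and triple products of spherical harmonics, as Morpurgo did for heat traces on $S^2$ in \cite{Mo1}. The new point is Lemma \ref{key}. For perturbations of odd degree, it expresses the second order shifts as the difference between a quotient of Gamma functions and its interpolating polynomial. In Newton's form of that polynomial, all the terms contribute with the same sign. This gives formulas that are monotone in the degree $l$, and they extend to even $l$ by locality.

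\section{A summation lemma for Gegenbauer triple products}\label{sec:lemma}
Put
\[
\Pi_{A,B}(y)=\frac{\Gamma(A+y)\Gamma(A-y)}{\Gamma(B+y)\Gamma(B-y)} .
\]
The functional equation of $\Gamma$ gives
\begin{gather}
\Pi_{A,B}(y\pm\hf)=(A-\hf\pm y)(B-\hf\mp y)\,\Pi_{A-\frac12,B+\frac12}(y),\label{shift}\\
\Pi_{A,B}(y+\hf)-\Pi_{A,B}(y-\hf)=-2(A-B)\,y\,\Pi_{A-\frac12,B+\frac12}(y).\label{tele}
\end{gather}
Iterating \eqref{tele}, the divided difference in the variable $y^2$ at the nodes $y_0,\dots,y_0+j$ is
\begin{equation}\label{div}
\Pi_{A,B}[y_0,\dots,y_0+j]=(-1)^j\binom{A-B}j\frac{\Gamma(A+y_0)\Gamma(A-y_0-j)}{\Gamma(B+y_0+j)\Gamma(B-y_0)} .
\end{equation}

We use two Abel--Plana formulas for an odd polynomial $g$, assuming $g(\hf)=0$ in the second:
\begin{align}
\sum_{p\ge1}g(p)p^{-2s}\Big|_{s=0}&=-2\int_0^\infty\frac{g(i\tau)/i}{e^{2\pi\tau}-1}\,d\tau,\label{AP1}\\
\sum_{y\in\frac32+\N}g(y)(y^2-\tfrac14)^{-s}\Big|_{s=0}&=2\int_0^\infty\frac{g(i\tau)/i}{e^{2\pi\tau}+1}\,d\tau+\int_0^{1/2}g(y)\,dy.\label{AP2}
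\end{align}
They follow from the values of the Riemann and Hurwitz zeta functions at negative integers. The last integral comes from the one term in the binomial expansion of $(1-\frac1{4y^2})^{-s}$ that meets the pole.

Let $\mu\in\frac32+\N$, let $dm_\mu=(1-t^2)^{\mu-1/2}dt$ on $[-1,1]$, and let $\phi_N^\mu=C_N^\mu/C_N^\mu(1)$ be the normalized Gegenbauer polynomial. For $y,z\in\mu+\N$ put
\[
J(y,z)=\int C^\mu_{y-\mu}\,C^\mu_{z-\mu}\,\phi^\mu_N\,dm_\mu,\qquad m=z-y,\quad x=\tfrac12(y+z).
\]
Dougall's formula \cite[\S6.8]{AAR} says that $J=0$ unless $m\in\{-N,-N+2,\dots,N\}$. In that case
\begin{equation}\label{dougall}
J=\frac{c_\mu N!}{\Gamma(N+2\mu)}\,\Pi(\tfrac m2)\,Q(x),\qquad
Q(x)=\frac{\Gamma(x+\mu+\frac N2)\Gamma(x-\frac N2)}{\Gamma(x-\mu-\frac N2+1)\Gamma(x+\frac N2+1)} .
\end{equation}
Here $\Pi=\Pi_{A,B}$ with $A=\mu+\frac N2$ and $B=1+\frac N2$, and $c_\mu>0$ denotes constants depending only on $\mu$.

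\begin{lemma}\label{key}
Let $N$ be odd. Define an even function on $\hf+\mathbb Z$ by
\[
\sigma(y)=\sum_{z\in\mu+\N}\frac{zJ(y,z)}{z^2-y^2}\quad(y\ge\mu),\qquad \sigma(y)=0\quad(|y|<\mu).
\]
Let $I$ be the even polynomial of degree at most $2\mu-3$ that agrees with $\Pi$ at $\hf,\frac32,\dots,\mu-1$. Then
\[
\sigma=(-1)^{\mu+1/2}c_\mu\,\varpi\,(I-\Pi),\qquad\text{where}\quad\varpi=\frac{\Gamma(A)\Gamma(B-\frac12)}{\Gamma(B)\Gamma(A+\frac12)} .
\]
\end{lemma}
\begin{proof}
The function $Q$ is rational of degree $2\mu-2$. By the reflection formula,
\[
Q(x)=(-1)^{\mu+1/2}\,\Pi(x)\tan\pi x .
\]
Note that $\Pi$ vanishes at half-integers of modulus greater than $N/2$. Consider the finite sum
\[
S(y)=\sum_{m\text{ odd}}\frac{(y+m)\,\Pi(\frac m2)\,Q(y+\frac m2)}{m(2y+m)} .
\]
It is an even rational function. Since $Q(0)=0$, it can only have simple poles, located at integers $y$. The residue there is a multiple of
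\[
\sum_{m\text{ odd}}\frac{(y+m)\,\Pi(\frac m2)\,\Pi(y+\frac m2)}{m(2y+m)} .
\]
The summand changes sign under $m\mapsto-2y-m$, so the residue is zero. Thus $S$ is an even polynomial. Its degree is at most the odd number $2\mu-2$, hence at most $2\mu-3$.

Let $y$ be a positive half-integer and $z=y+m$ with $|m|\le N$. By \eqref{dougall}, $\sigma(y)$ is $c_\mu N!/\Gamma(N+2\mu)$ times the sum of the terms of $S(y)$ with $\min(y,z)\ge\mu$. In every other term, $x=y+\frac m2$ is an integer with $|x|<A$, so $Q(x)=0$. Such a term vanishes unless $m=-2y$, in which case it equals $(-1)^{\mu+1/2}\frac\pi4\Pi(0)\Pi(y)$. Therefore
\[
\sigma(y)=\frac{c_\mu N!}{\Gamma(N+2\mu)}\Big(S(y)-(-1)^{\mu+1/2}\tfrac\pi4\Pi(0)\Pi(y)\Big).
\]
The vanishing of $\sigma$ for $y<\mu$ identifies $S$ with the corresponding multiple of $I$. Finally, $\Pi(0)N!/\Gamma(N+2\mu)=2^{1-2\mu}\varpi$ by the duplication formula.
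\end{proof}

\section{The stability operator in conformal directions}\label{sec:conf}
Dots denote $\varepsilon$-derivatives at $\varepsilon=0$. We use the standard fact that the meromorphic continuation of a zeta function depends smoothly on the metric; see \cite{Ok2}. In the conformal class of $g_0$ both operators are invertible, $\zeta(0)$ is constant, and
\begin{equation}\label{polyakov}
\frac d{d\varepsilon}\log\det P_{g_\varepsilon}=-2\int\omega\,U_n(g_\varepsilon)\,dv_{g_\varepsilon},\qquad g_\varepsilon=e^{2\varepsilon\omega}g_0 .
\end{equation}
Here $U_n$ is the local heat invariant of weight $n$; see \cite[\S2]{Br3}.

Let $\Hh_l$ be the space of spherical harmonics of degree $l$, and let $\lambda=l(l+n-1)$. For $\omega\in\Hh_l$ with mean square one, write $\E''(l)$ for the second derivative of $\E(g_\varepsilon)$ at $\varepsilon=0$. By \eqref{polyakov}, this is the eigenvalue of a rotation invariant differential operator. Hence \emph{$\E''(l)$ is a polynomial in $l$}. For $-2\le j\le k-2$ define the polynomials
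\[
e_j(l)=\big(\tfrac l2+1\big)_{k-2-j}\,\big(\tfrac l2+j+\tfrac32\big)_{k-2-j}.
\]

\begin{proposition}\label{confprop}
There are positive constants $\alpha_j,\beta_j,\beta_j'$ such that, up to additive constants independent of $l$,
\begin{align*}
\E_L''(l)&=c\Big[\frac{e_{-2}}{2\nu(\nu+1)}+\sum_{j=0}^{k-2}\binom{\nu-1}j\alpha_j\,e_j\Big],\\
\E_D''(l)&=c\Big[\frac{4e_{-2}}{\nu+1}+\sum_{j=0}^{k-2}\binom{\nu-1}j(\beta_j\lambda+\beta_j')\,e_j\Big].
\end{align*}
In both cases, $\E''(l)-\E''(1)\ge c\,l^n$ for $l\ge2$.
\end{proposition}
\begin{proof}
The last claim follows from the formulas. Indeed, the binomial coefficients are positive, each $e_j$ is nonnegative and nondecreasing for $l\ge1$, and $e_{-2}(1)=0$, while $e_{-2}(l)\ge c\,l^n$ for $l\ge2$.

Both sides of the formulas are polynomials, so we may assume that $l$ is odd. We use Lemma \ref{key} with $\mu=\nu$ and $N=l$. Newton's interpolation formula and \eqref{div} give
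\begin{equation}\label{newton}
\varpi I=\sum_{j=0}^{k-2}\binom{\nu-1}je_jf_j,\qquad f_j(y)=\prod_{r=0}^{j-1}\big((r+\hf)^2-y^2\big).
\end{equation}
Summation by parts with \eqref{tele}, over positive half-integers $y$, gives
\begin{equation}\label{mainsums}
\varpi\sum y\,\Pi(y)=\frac{e_{-1}}{2\nu},\qquad
\varpi\sum y(y^2-\tfrac14)\Pi(y)=\frac{e_{-2}}{2\nu(\nu+1)} .
\end{equation}
Also $4e_{-2}=(\lambda-n)e_{-1}$.

For $y\in\nu+\N$ let $P_y$ be the projection onto $\Hh_{y-\nu}$. Its kernel is a constant multiple of $y\,C^\nu_{y-\nu}(\xi\cdot\eta)$. By the Funk--Hecke formula,
\[
T(y,z):=\Tr(P_y\omega P_z\omega)=c\,yzJ(y,z).
\]
In particular $T(y,y)=0$. Moreover $\sum_zT(y,z)=\dim\Hh_{y-\nu}$, and
\begin{equation}\label{S}
S_0(y):=\frac1y\sum_z\frac{T(y,z)}{z^2-y^2}=(-1)^kc\,\varpi\,(I-\Pi)(y).
\end{equation}
We extend $S_0$ evenly to all half-integers, by zero for $|y|<\nu$. Then \eqref{S} remains true.

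\emph{The conformal Laplacian.} The operator $L_{g_\varepsilon}$ is isospectral to $e^{-\varepsilon\omega}Le^{-\varepsilon\omega}$, and $L$ has the eigenvalues $\Lambda_y=y^2-\frac14$. For large $\operatorname{Re}s$,
\[
\ddot\zeta(s)=4s\sum_{y,z}\Lambda_y^{-s}\,\frac{\Lambda_y+\Lambda_z}{\Lambda_z-\Lambda_y}\,T(y,z)
=4s\zeta(s)+8s\sum_{y\ge3/2}\Lambda_y^{1-s}\,yS_0(y).
\]
Hence, up to a constant,
\[
\E_L''(l)=c\,\varpi\sum_{y\ge3/2}y\Lambda_y^{1-s}(\Pi-I)(y)\Big|_{s=0}.
\]
Now insert \eqref{newton} and \eqref{mainsums}. By \eqref{AP2} the resulting coefficients are
\[
\alpha_j=2\int_0^\infty\frac{\tau(\tau^2+\frac14)f_j(i\tau)}{e^{2\pi\tau}+1}\,d\tau+\int_0^{1/2}y(\tfrac14-y^2)f_j(y)\,dy>0 .
\]

\emph{The Dirac operator.} We use the model of \cite{DSS}. Vectors of $\mathbb R^{n+1}$ act on $\mathbb C^{2^k}$ with $ab+ba=-2a\cdot b$. Spinors are functions $S^n\to\mathbb C^{2^k}$, and Clifford multiplication by a tangent vector $a$ at $\xi$ is $\xi a$. Then
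\[
D=k+\sum_{\alpha<\beta}e_\alpha e_\beta L_{\alpha\beta},\qquad L_{\alpha\beta}=\xi_\alpha\partial_\beta-\xi_\beta\partial_\alpha,\qquad (D-\hf)^2=\Delta+\nu^2,
\]
where $(e_\alpha)$ is the standard basis and $\Delta=-\sum L_{\alpha\beta}^2$. For $y\in\pm(\nu+\N)$, the projection for the eigenvalue $p=y+\hf$ is
\[
\frac{y+D-\frac12}{2y}\,P_{|y|}.
\]
We have $-2\sum L_{\alpha\beta}\,\omega L_{\alpha\beta}=\Delta\omega+\omega\Delta-\lambda\omega$ as operators. Taking the matrix trace first, we find that the analogue of $T$ for the eigenvalues $p=y+\hf$ and $q=z+\hf$ is
\[
T_D=2^k\,T(|y|,|z|)\,\frac{(y+z)^2+2\nu(y+z)-\lambda}{8yz}.
\]
Adding the terms with $z$ and $-z$ gives
\[
\sum_q\frac{p\,T_D}{q-p}=2^{k-2}|p|\Big[\frac{\dim\Hh_{|y|-\nu}}{|y|}+\chi(y)S_0(y)\Big],\qquad\chi(y)=4y^2+4\nu y-\lambda .
\]
The operator $D_{g_\varepsilon}$ is isospectral to $e^{-\varepsilon\omega/2}De^{-\varepsilon\omega/2}$. Therefore
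\[
\ddot\zeta(s)=2s\sum_{p,q}|p|^{-2s}\,\frac{p+q}{q-p}\,T_D=2s\zeta(s)+4s\sum_{p,q}|p|^{-2s}\frac{p\,T_D}{q-p}.
\]
Up to a constant independent of $l$, we obtain
\[
\E_D''(l)=c\,\varpi\sum_{p\ne0}|p|^{1-2s}\,\chi(y)(I-\Pi)(y)\Big|_{s=0},\qquad y=p-\hf .
\]
In the finite sum involving $\Pi$, pair $y$ with $-y$. The combined weight is $8y(y^2-\frac14)+2(n-\lambda)y$. By \eqref{mainsums}, this part contributes
\[
-\frac{4e_{-2}}{\nu(\nu+1)}+\frac{4e_{-2}}\nu=\frac{4e_{-2}}{\nu+1}.
\]
By \eqref{AP1}, the polynomial $f_j$ contributes
\[
-4\int_0^\infty\frac{\tau\operatorname{Re}(\chi f_j)(i\tau-\hf)}{e^{2\pi\tau}-1}\,d\tau .
\]
Here $f_0=1$ and
\begin{align*}
\chi(i\tau-\hf)&=-(\lambda+n-2+4\tau^2)+2i(n-3)\tau,\\
f_j(i\tau-\hf)&=(\tau^2+ij\tau)\prod_{r=1}^{j-1}(r^2+\tau^2)\qquad(j\ge1).
\end{align*}
So this contribution is $\beta_j\lambda+\beta_j'$ with $\beta_j,\beta_j'>0$.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm1}}\label{sec:thm1}
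Let $\widetilde\E(\omega)$ be the value of $\E$ at the metric $e^{2\omega}g_0$, rescaled to have the volume of $g_0$. Since $\zeta(0)$ is conformally invariant,
\[
\widetilde\E(\omega)=\E(e^{2\omega}g_0)+b\log\Big(\frac1{\vol(g_0)}\int e^{n\omega}dv_{g_0}\Big)
\]
for a constant $b$. This functional is invariant under addition of constants and under $\omega\mapsto\omega_\varphi$. It is stationary at $0$, because $U_n(g_0)$ is constant.

The second term adds the same constant to $\E''(l)$ for every $l\ge1$. The Hessian of $\widetilde\E$ vanishes on $\Hh_1$, which is tangent to the orbit of the conformal group. Its eigenvalue on $\Hh_l$ is therefore $\E''(l)-\E''(1)$. By Proposition \ref{confprop}, the Hessian is at least $c\|\omega\|_{H^k}^2$ on the orthogonal complement of $\Hh_0\oplus\Hh_1$.

We next bound the remainder. The density $U_n\,dv$ of $e^{2\omega}g_0$ is a polynomial in the derivatives of $\omega$, and each monomial has total order at most $n$. After integrating \eqref{polyakov} in $\varepsilon$, the terms of degree at least three are integrals of contractions of
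\[
\omega\,\nabla^{j_1}\omega\cdots\nabla^{j_r}\omega,\qquad r\ge2,\quad j_i\ge1,\quad\textstyle\sum j_i\le n .
\]
Integration by parts leaves at most $k$ derivatives on each factor. For $1\le j\le k$, Sobolev's inequality gives $\|\nabla^j\omega\|_{L^{n/j}}\le C\|\omega\|_{H^k}$. By H\"older's inequality these terms are
\[
O\big((\|\omega\|_\infty+\|\omega\|_{H^k})\,\|\omega\|_{H^k}^2\big)
\]
for small $\omega$. The Taylor remainder of the volume term satisfies the same bound.

It remains to choose $\varphi$. The map $(\varphi,\omega)\mapsto\int\omega_\varphi\,\xi\,dv_{g_0}\in\mathbb R^{n+1}$ is affine in $\omega$. By a change of variables it is smooth in $\varphi$, even for $\omega\in L^1$. At $(\mathrm{id},0)$ its derivative along the gradient conformal vector fields is invertible. The implicit function theorem gives $\varphi$ near the identity with $\omega_\varphi\perp\Hh_1$, and $\omega_\varphi$ is small in $H^k\cap L^\infty$.

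Let $\omega'$ be $\omega_\varphi$ minus its mean. The preceding estimates give
\[
\widetilde\E(\omega)-\widetilde\E(0)\ge c\|\omega'\|_{H^k}^2 .
\]
The volume constraint makes the mean of $\omega_\varphi$ of size $O(\|\omega'\|_{L^2}^2)$. This proves the theorem.\qed

\section{The stability operator in transverse traceless directions}\label{sec:TT}
Let $h\in\TT_l$, with $|h|^2$ of mean value one. The metrics $g_0e^{\varepsilon h}$ all have the same volume form. By Bourguignon and Gauduchon \cite{BG}, their Dirac operators act on a fixed spinor bundle as
\[
\sum_ie_i\cdot\nabla_{e^{-\varepsilon h/2}e_i}+(\text{Clifford multiplication by forms of odd degree}).
\]
Here $(e_i)$ is an orthonormal tangent frame. Since $h$ is transverse and traceless, their first variation formula reduces to $\dot D=-\frac12M$, where $M=\sum_i(he_i)\cdot\nabla_{e_i}$.

The eigenvalues of $D$ are the integers $p$ with $|p|\ge k$. From now on $P_p$ denotes the spectral projection. Its rank for $p>0$ is $d_p=c\,p\prod_{r=1}^{k-1}(p^2-r^2)$. The kernel of $P_p$ is scalar on the diagonal, and forms of odd degree act with trace zero. By isotropy, $\Tr(P_p\ddot D)=p\,d_{|p|}/(4n)$. Put $f(p)=|p|^{-2s}$ and $T(p,q)=\Tr(P_p\dot DP_q\dot D)$. Then
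\begin{equation}\label{second}
\ddot\zeta(s)=\sum_{p,q}\frac{f'(p)-f'(q)}{p-q}\,T(p,q)-\frac s{2n}\zeta(s),
\end{equation}
where the quotient means $f''(p)$ if $p=q$.

\subsection{Reduction to scalar triple products}
Let $t=\xi\cdot\eta$. The kernel of $P_p$ is $(F_p(t)+G_p(t)\,\xi\eta)/\vol(g_0)$. By \cite{DSS}, and because multiplication by $\xi$ anticommutes with $D$,
\[
(F_p,G_p)=(C^{\nu+1}_{p-k},\,C^{\nu+1}_{p-k-1}),\qquad(F_{-p},G_{-p})=-(G_p,F_p)\qquad(p\ge k).
\]
Gegenbauer polynomials of negative degree are zero. Write $(u,v)=(F_p',G_p')$ and $(\tilde u,\tilde v)=(F_q',G_q')$. For either sign of $p$, the Gegenbauer recurrences give
\begin{equation}\label{ode}
tu'-v'=(p-k-1)u,\qquad u'-tv'=(p+k+1)v .
\end{equation}

\begin{lemma}\label{TTtriple}
With $\mu=\nu+2$ we have $T(p,q)=c\int\Xi\,\phi^\mu_{l-2}\,dm_\mu$, where
\begin{equation}\label{Xi}
\begin{split}
\Xi&=u\tilde u+v\tilde v+\hf\big(t(u\tilde u+v\tilde v)-u\tilde v-v\tilde u\big)'\\
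&=\big(\tfrac{p+q}2-\nu\big)u\tilde u-\big(\tfrac{p+q}2+\nu\big)v\tilde v .
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The two expressions agree by \eqref{ode}. Regard $h_\xi$ as a symmetric matrix on $\mathbb R^{n+1}$ that annihilates $\xi$. Its entries lie in $\Hh_l$. Put
\[
X=h_\xi\eta,\qquad\tilde X=h_\eta\xi,\qquad H=X\cdot\eta,\qquad\tilde H=\tilde X\cdot\xi .
\]
Since $\tr h=0$, neither the spin connection nor the derivative of the factor $\xi$ contributes to $M(F_p+G_p\xi\eta)$. Thus
\[
M(F_p+G_p\xi\eta)=\xi X(u+v\xi\eta)=-X(u\xi-v\eta).
\]
The formula for the trace of four Clifford multiplications now gives
\[
T(p,q)=c\iint\big[(u\tilde u+v\tilde v)H\tilde H-a(t)\,X\cdot\tilde X\big]\,d\xi\,d\eta,
\]
where $a=t(u\tilde u+v\tilde v)-u\tilde v-v\tilde u$. The vector field $X$ is divergence free in $\xi$. Integrating its derivative of $a(t)\tilde H$ gives
\[
\iint a\,X\cdot\tilde X=-\frac12\iint a'H\tilde H .
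\]
Hence $T(p,q)=c\iint\Xi H\tilde H$.

Fix $\eta$. As functions of $\xi$, we have $H\in\Hh_l$ and $\tilde H\,C^\mu_{j-2}(t)\in\Hh_j$ for $j\ge2$. By orthogonality, the average of $H\tilde H$ over pairs with $\xi\cdot\eta=t$ is a multiple of $(1-t^2)^2\phi^\mu_{l-2}(t)$. Letting $t\to1$ shows that the multiple is the mean of $h(e,e)^2$ over unit tangent vectors $e$. This mean is $2/(n(n+2))$, independently of $l$.
\end{proof}

\begin{proposition}\label{TTprop}
For every $l\ge2$,
\[
\ddot\zeta(0)=Z_l:=(-1)^{k+1}c\,\frac{\Gamma(l+n)}{\Gamma(l)},\qquad\partial_s\ddot\zeta(0)=Z_l\,\rho_l .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{TTprop} for odd $l$}
Apply Lemma \ref{key} with $\mu=\nu+2$ and $N=l-2$. We now set
\[
A=k+\tfrac l2,\qquad B=\tfrac{l+1}2,\qquad\theta=\nu A(B-1).
\]
Thus $A-B=\nu$, and the function $\Pi$ of the lemma is $\Pi_{A+\frac12,B-\frac12}$.

Let $p\ge k$, and drop the common factor $n+1$ from $u,v,\tilde u,\tilde v$. Then $u=C^\mu_{y-\mu}$ with $y=p+\hf$, and $\tilde u=\pm C^\mu_{z-\mu}$ for $q=\pm z-\hf$. Similarly $v=C^\mu_{y-\mu}$ with $y=p-\hf$, and $\tilde v=\pm C^\mu_{z-\mu}$ for $q=\pm z+\hf$. By parity, $T(p,p)=0$. We use the identity
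\[
\sum_\pm\pm\frac{y\pm z+r}{2(y\mp z)}=\frac{z(2y+r)}{y^2-z^2},
\]
with $r=-n$ for the first term of $\Xi$ and $r=n$ for the second. This gives
\begin{equation}\label{dsigma}
\sum_q\frac{T(p,q)}{p-q}=-c\,\dd\sigma(p),\qquad\dd\sigma(p):=(p-\nu)\sigma(p+\hf)-(p+\nu)\sigma(p-\hf).
\end{equation}
The operator $\dd$ preserves even polynomials. By \eqref{shift},
\[
\dd\Pi=-2(p^2+\theta)\Pi_{A,B}.
\]
Put $\pi_{A,B}=\Pi_{A,B}/\Pi_{A,B}(0)$ and $\Theta(p)=(1+p^2/\theta)\,\pi_{A,B}(p)$. Note that $\Theta$ vanishes at the integers $p\ge B$.

We have $T(-p,-q)=T(p,q)$, and $\dd\sigma(p)=d_p=0$ for $0\le p<k$. Substituting \eqref{dsigma} and Lemma \ref{key} in \eqref{second} gives
\begin{equation}\label{zetaW}
\ddot\zeta(s)=2sZ_l\sum_{p\ge1}p^{-1-2s}\big(W(p)-\Theta(p)\big).
\end{equation}
Here $W$ is an even polynomial of degree at most $n$ that agrees with $\Theta$ at $0,1,\dots,k-1$. The constant is
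\[
Z_l=(-1)^{k+1}c\,\varpi\,\theta\,\Pi_{A,B}(0)=(-1)^{k+1}c\,\nu\,\frac{\Gamma(A)\Gamma(A+\frac12)}{\Gamma(B-\frac12)\Gamma(B)} .
\]
By the duplication formula it has the stated form.

The residue of $\zeta$ at $s=k$ is a multiple of the volume, so $\ddot\zeta$ has no pole there. Hence $\deg W\le n-2$, and $W$ is determined by its values at $0,\dots,k-1$. As $W(0)=1$, equation \eqref{zetaW} gives $\ddot\zeta(0)=Z_l$ and
\begin{equation}\label{ratio}
\frac{\partial_s\ddot\zeta(0)}{Z_l}=2\gamma+2\sum_{p\ge1}\frac{W(p)-1}{p^{1+2s}}\Big|_{s=0}-2\sum_{p\ge1}\frac{\Theta(p)}p .
\end{equation}

By \eqref{div} and Leibniz' rule for divided differences, for $j\ge1$,
\[
\Theta[0,\dots,j]=\pi_{A,B}[0,\dots,j]+\frac{\pi_{A,B}[1,\dots,j]}\theta
=(-1)^j\frac{\binom\nu j-\frac1\nu\binom\nu{j-1}}{(B)_j(A-j)_j}.
\]
By \eqref{AP1}, the regularized sum of $p^{-1}\prod_{r=0}^{j-1}(p^2-r^2)$ is $(-1)^jb_j$. Newton's formula therefore identifies the middle term of \eqref{ratio} with the second line of \eqref{rho}.

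For the last term of \eqref{ratio} we claim that
\begin{equation}\label{twosums}
\sum_{p\ge1}p\,\pi_{A,B}(p)=\frac{A(B-1)}{2(\nu+1)},\qquad
2\sum_{p\ge1}\frac{\pi_{A,B}(p)}p=\psi(A)+\psi(B)+\gamma-\psi(\nu+1).
\end{equation}
The first sum telescopes by \eqref{tele}. The second identity follows by induction on the integer $B$, with $A=B+\nu$. Both sides vanish for $B=1$, and
\[
\pi_{A+1,B+1}(p)-\pi_{A,B}(p)=\frac{(A^2-B^2)\,p^2\,\Pi_{A,B+1}(p)}{B^2\,\Pi_{A+1,B+1}(0)} .
\]
By \eqref{tele}, the left side of the identity thus increases by $1/A+1/B$ at each step, and so does the right side. Substituting \eqref{twosums} in \eqref{ratio} gives $\rho_l$.

\subsection{Proof of Proposition \ref{TTprop} for even $l$}
For a polynomial $\phi$, replace $\phi^\mu_{l-2}$ by $\phi$ in Lemma \ref{TTtriple}. Let $\mathcal Z_\phi(s)$ be the resulting double sum in \eqref{second}. It is linear in $\phi$. It is regular at $s=0$, because the $\phi^\mu_{l-2}$ span the polynomials.

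The kernel of $(D-w)^{-1}$ also has the form $(F+G\xi\eta)/\vol(g_0)$. Let $\Xi_w(t)$ be the first expression in \eqref{Xi}, with both pairs equal to $(F',G')$. The standard off-diagonal estimates for the resolvent give an integer $K$ such that
\[
|\Xi_w(t)|\le C(1+|w|)^{-2}(1-t)^{-K}\qquad\text{for }|\operatorname{Re}w|\le\hf .
\]
If $\phi$ vanishes to sufficiently high order at $t=1$, Cauchy's formula gives
\[
\mathcal Z_\phi(s)=\frac1{2\pi i}\int f'(w)\,b(w)\,dw,\qquad b(w)=c\int\Xi_w\,\phi\,dm_\mu .
\]
Here $f(w)=(w^2)^{-s}$, and the contour consists of the lines $\operatorname{Re}w=\pm\hf$, oriented to enclose the spectrum. The integral converges near $s=0$. It follows that $\mathcal Z_\phi(0)=0$ and $\mathcal Z_\phi'(0)=2b(0)$.

The kernel of $D^{-1}$ is the Cauchy kernel, a multiple of $(1+\xi\eta)(1-t)^{-k}$. Hence $\Xi_0$ is a multiple of $(1-t)^{-n-2}$. So for a suitable constant $C$, the two linear functionals
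\[
\phi\mapsto\mathcal Z_\phi(0),\qquad\phi\mapsto\mathcal Z'_\phi(0)-C\operatorname*{f.p.}_{\alpha=n+2}\int(1-t)^{-\alpha}\phi\,dm_\mu
\]
depend only on a fixed finite jet of $\phi$ at $t=1$. The derivatives of $\phi^\mu_{l-2}$ at $1$ are polynomials in $l$. Also, by Rodrigues' formula,
\[
\int(1-t)^{-\alpha}\phi^\mu_{l-2}\,dm_\mu=C(\alpha)\,\frac{\Gamma(k+2-\alpha)\,\Gamma(l-2+\alpha)}{\Gamma(l+n+2-\alpha)},
\]
where $C(\alpha)$ is independent of $l$ and regular at $n+2$. Consequently, for all $l\ge2$, the value $\ddot\zeta(0)$ is a polynomial in $l$, and
\[
\partial_s\ddot\zeta(0)=C'\,\frac{\Gamma(l+n)}{\Gamma(l)}\big(\psi(l)+\psi(l+n)\big)+(\text{polynomial in }l).
\]

The first fact extends $\ddot\zeta(0)=Z_l$ to even $l$. Since $n$ is even, the duplication formula shows that $\psi(k+\frac l2)+\psi(\frac{l+1}2)$ differs from $\psi(l)+\psi(l+n)$ by a rational function of $l$. Thus $\partial_s\ddot\zeta(0)/Z_l-\rho_l$ is a rational function plus a constant multiple of $\psi(l)+\psi(l+n)$. It vanishes for all odd $l$. The logarithmic growth of $\psi$ forces the multiple to be zero, and then the rational function is zero too.\qed

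\section{Completion of the proof of Theorem \ref{thm2}}\label{sec:thm2}
Scaling gives
\[
\log\det D^2_{R^2g}=-\zeta_g'(0)-2\zeta_g(0)\log R .
\]
By Proposition \ref{TTprop}, its second variation along $g_0e^{\varepsilon h}$ is
\[
-Z_l(\rho_l+2\log R)=2Z_l\log(R_l/R).
\]
This is \eqref{TTformula}.

For $1\le j\le k-1$ we have
\[
\binom\nu j\Big/\binom\nu{j-1}=\frac{\nu-j+1}j>\frac1\nu .
\]
So every term of the sum in \eqref{rho} is positive and decreasing in $l$. Since $\psi$ increases to infinity, $\rho_l$ decreases strictly to $-\infty$.

To see that $R_2<1$, discard this sum:
\[
\rho_2>\gamma-\psi(\tfrac32)-\big(\psi(k+1)-\psi(k+\hf)\big)-\frac1{\nu(\nu+1)}>0.54-0.22-0.27>0 .
\]
Here the last two terms are largest in absolute value when $k=2$.

For $l=4$ we use $\binom\nu j\le(k+2-j)_j/j!$ and $(\frac52)_j\ge\frac52\,j!$. We also use $b_1=\frac1{12}$ and $b_j\le(j-1)!^2/\pi^2$, the latter from the product formula for $\sinh\pi\tau$. These give
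\[
\rho_4<\gamma-\psi(\tfrac52)+\frac1{15}+\frac4{5\pi^2}\sum_{j\ge2}\frac1{j^2}<-0.125+0.067+0.053<0 .
\]
Hence $R_4>1$.

Round spheres are stationary for $\E_D$ under volume preserving variations \cite[\S2.1]{M}. So the second derivative along a volume preserving curve depends only on its initial tangent. Each such tangent is the sum of a Lie derivative of $g_0$, a tensor $2\omega g_0$ with $\omega\perp\Hh_0\oplus\Hh_1$, and a transverse traceless tensor.

Lie derivatives lie in the kernel of the Hessian. The modules $\Hh_l$ and $\TT_{l'}$ are pairwise inequivalent, so they are orthogonal for the Hessian. On the $\Hh_l$ with $l\ge2$ the Hessian is positive, by Section \ref{sec:thm1}. This holds for every $R$, since $\zeta(0)$ is conformally invariant. On $\TT_l$ the Hessian has the sign of $R_l-R$. Statements (1)--(3) follow.\qed

\end{document}
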